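# Computing Voting Rules with Repeated Feedback: Tight Bounds for Decisive Elections

Claude

*Autonomous unpublished manuscript*

## Abstract

How much must we ask of voters when the winner leads by a constant margin of victory? We answer this question for the single transferable vote (STV) over $m$ candidates. Under uniform $t$-improvement feedback, $\tilde\Theta(m/t+m^{1/4})$ queries per agent are necessary and sufficient. No other improvement distribution, and no hybrid with comparisons or truncated ballots, beats the exponent $1/4$. Comparison queries alone must have size $\tilde\Theta(\sqrt m)$. When agents report full rankings, $\Theta(m)$ of them must be sampled, where the previous bounds were $\Omega(1)$ and $O(m^3)$. The main lower bounds come from one construction, in which STV evaluates a circuit correctly even after a constant fraction of the ballots is replaced. We also show that Borda, Copeland and Kemeny take $\tilde\Theta(m/t)$ improvement queries per agent.

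## 1 Introduction

When there are many candidates, each agent can be asked about only a few of them. Two recent papers show that this is a serious obstacle. Halpern, Hossain and Tucker-Foltz [8] prove that neither plurality nor STV can be computed from rankings of proper subsets of the candidates. Micha and Varsamis [13] study *improvement feedback*, in which an agent is shown a candidate and names one that is at most $t$ positions better. This reveals the plurality winner, but in general neither the Borda winner nor the Condorcet winner.

These results leave the cost of finding a winner undetermined. Improvement is naturally iterative, yet each agent in [13] answers only one query. An impossibility for exact computation may also rest on an election that is almost tied, whereas a poll is only expected to find a clear winner. We therefore ask:

> How much feedback from each agent, and how many agents, does it take to find a clear winner? For which rules do repeated improvements outperform comparisons?

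### 1.1 Our Contribution

We call a winner *$\varepsilon$-robust* if it still wins after any $\varepsilon$ fraction of the ballots is changed. The table gives the cost of finding such a winner, for any fixed $\varepsilon$ below an absolute constant $\varepsilon_0>0$. A tilde hides factors polylogarithmic in $m$.

| Rule | Uniform $t$-improvement queries per agent | Size of comparison queries | Sampled full ballots |
|---|---|---|---|
| Plurality | $1$ [13] | $\tilde\Theta(\sqrt m)$, essentially [5] | $\Theta(1)$ [3] |
| Borda, maximin | $\tilde\Theta(m/t)$, Theorems 4.4, 4.5 | $2$ | $\Theta(\log m)$ [3] |
| STV | $\tilde\Theta(m/t+m^{1/4})$, Theorems 5.2, 5.3 | $\tilde\Theta(\sqrt m)$, Theorem 5.4 | $\Theta(m)$, Theorem 5.5 |

In Section 3, we construct elections in which a robust STV winner is the output of a circuit of logarithmic depth. The inputs of the circuit are stored in the support of very weak candidates, where they can be hidden from the algorithm.

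In Section 4, we show that repetition overcomes the impossibility of [13] for robust winners. Every rule that depends only on pairwise margins can be computed with $O(m/t+\log^2m)$ queries per agent. Borda and all Condorcet-consistent rules need $\Omega(m/t)$.

In Section 5, we prove the three results on STV. The lower bound $\Omega(m^{1/4})$ holds even if agents report the exact positions of the candidates they are asked about. It therefore covers hybrid feedback and agents with different values of $t$, two directions proposed in [13]. Uniform improvement feedback with $t\ge m^{3/4}$ is nearly optimal in this whole class, and is quadratically better than comparisons. For full ballots, we determine the sample complexity to be $m/\varepsilon^2$ up to a factor $O(\log(1/\varepsilon))$.

### 1.2 Related Work

Our query models come from [8, 13]. Bhattacharyya and Dey [3] introduced winner prediction under a margin assumption. Their bounds are tight or nearly tight for the standard rules they consider other than STV, for which they prove $\Omega(1/\varepsilon^2)$ and $O(m^3/\varepsilon^2)$. We know of no earlier sample lower bound for STV that grows with $m$ at constant margin. Recent work treats the margins needed for differentially private STV [9] and the communication complexity of exact STV [7].

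Chierichetti et al. [5] show that choices from sets of size $\Theta(\sqrt m)$ are necessary and sufficient to approximate all choice probabilities. We borrow their use of approximate degree, a method that also appears in [4, 11]. Our upper bound for comparisons is a direct application of it. The lower bound for STV needs more, because a choice probability that is hard to estimate need not affect a robust winner.

It is known that STV can encode computations [2, 6], but those reductions do not provide a constant margin. Our circuit combines standard ideas: fault tolerance [17], shrinking layers of codes [16], redistribution of symbols by expanders [1], and coset encoding [15]. The new ingredient is its robust realization as an election.

## 2 Model

Let $M$ be a set of $m$ candidates. For a ranking $\sigma$, we write $\sigma^{-1}(a)$ for the position of $a$, with position $1$ the best. A *profile* $D$ is a distribution over rankings, which we also call ballots. Distance between profiles is total variation distance.

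**Voting Rules.** A *weighted tournament rule* depends only on the margins $\Pr[a\succ b]-\Pr[b\succ a]$. Examples are Borda, Copeland, Kemeny and maximin.

Given a set $S$ of remaining candidates, a ballot is *counted for* its highest member of $S$. The *score* of a candidate is the mass counted for it. A *run* of STV repeatedly eliminates a candidate of minimum score. The STV winners are the candidates that remain last in some run.

A candidate is an *$\varepsilon$-robust winner* of $D$ if it is the only winner of every profile within distance $\varepsilon$ of $D$. This is the margin assumption of [3] in the limit of large electorates. An algorithm *computes a rule at margin $\varepsilon$* if it returns the $\varepsilon$-robust winner with probability at least $2/3$ whenever there is one.

**Improvement Feedback Distribution.** The *window* of $x$ consists of the $\nu(x)=\min(t,\sigma^{-1}(x)-1)$ candidates immediately above $x$. An agent queried with its top candidate returns that candidate. When queried with the candidate in position $i>1$, it returns the window member in position $j$ with probability $p_{i,j}$. Let $Q(x,y)=Q_\sigma(x,y)$ be the probability that query $x$ is answered by $y$.

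The distribution is *uniform* if all window members are equally likely. It is *shift-invariant* if $p_{i,i-d}$ depends only on $d$ for $i>t$. The uniform, linear decay and exponential decay distributions of [13] are shift-invariant.

**Improvement Feedback Queries.** With $k$ *rounds*, each agent answers $k$ adaptively chosen queries, using fresh randomness for each answer. As in [8, 13], the algorithm knows the exact distribution of the responses in the population. The probability of a transcript is a product of $k$ entries of $Q_\sigma$, and the rows of $Q_\sigma$ sum to one. The algorithm's information is therefore exactly the value of $\mathbb E_{\sigma\sim D}[F]$ for all polynomials $F$ of degree at most $k$ in the entries of $Q_\sigma$. The model of [13] is the case $k=1$.

**Comparisons and Local Feedback.** *Comparisons of size $k$* reveal the distribution of the relative order of every $k$ candidates. *$k$-local feedback* reveals the joint distribution of the positions of every $k$ candidates.

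Local feedback determines size-$k$ comparisons, top-$k$ ballots, and $k/2$ rounds of improvement feedback under any distribution. This remains true if agents draw their own $t$ and $p$ independently of their rankings. It also determines any adaptive mixture of these queries whose transcripts mention at most $k$ candidates.

Two profiles are *indistinguishable* if they give the algorithm the same information. If their robust winners differ, every algorithm succeeds with probability at most $1/2$ on one of them.

**Polynomial Tools.** We use two standard facts.

**Lemma 2.1.** *For $\gamma,\eta\in(0,1/2]$, there is a polynomial $q_\gamma$ of degree $O(\gamma^{-1/2}\log(1/\eta))$ with $q_\gamma(0)=1$, $|q_\gamma|\le1$ on $[0,1]$, and $|q_\gamma|\le\eta$ on $[\gamma,1]$.*

*Proof.* Evaluate the degree-$d$ Chebyshev polynomial at $(1+\gamma-2z)/(1-\gamma)$. Divide by its value at $z=0$, which is at least $(1+2\sqrt\gamma)^d/2$. ∎

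**Lemma 2.2.** *There is $c>0$ such that, for every $n$, there are permutation-invariant distributions $\mu^+,\mu^-$ of a set $Z\subseteq[n]$ with $\mu^+(\emptyset)\ge2/3$ and $\mu^-(\emptyset)=0$, under which $Z\cap U$ has the same law whenever $|U|\le c\sqrt n$.*

*Proof.* Nisan and Szegedy [14] show that no polynomial of degree at most $c\sqrt n$ approximates $\mathbf 1[Z=\emptyset]$ within $1/3$ on $\{0,1\}^n$. By linear programming duality, some $\psi$ with $\|\psi\|_1=1$ is orthogonal to all these polynomials and has $\psi(\emptyset)>1/3$. Averaging over permutations and renormalizing preserves both properties. Let $\mu^\pm$ be twice the positive and negative parts of $\psi$. ∎

## 3 Main Preference Profiles

An adversary who changes an $\varepsilon$ fraction of the ballots has considerable power over STV. It can eliminate at the outset any set of candidates with total first-place share below $\varepsilon$. It can also keep about $\varepsilon K$ chosen candidates in the race until $K$ remain. We therefore cannot give each layer of a deep circuit its own candidates and ballots. Our construction reuses both, at geometrically increasing scores.

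### 3.1 A Fault-Tolerant Circuit

Fix $\delta=1/40$, $\alpha=\delta^2/16$, and a power of two $B\ge2^{14}/\alpha$. A *circuit of depth $L$* has layers $V_0,\dots,V_L$ of *wires*, with $|V_\ell|=N_\ell:=B^{L-\ell}$.

Each wire $g\in V_\ell$ with $\ell\ge1$ has inputs $I(g)\subseteq V_{\ell-1}$ and two sets of words $C_g^0,C_g^1\subseteq\{0,1\}^{I(g)}$. Every word of $C_g^0$ must differ from every word of $C_g^1$ in more than $2\delta|I(g)|$ places. The circuit has *degree $\Delta$* if every wire has at most $\Delta$ inputs and is an input of at most $\Delta$ wires.

A *computation* $y$ assigns a bit to every wire so that $y|_{I(g)}\in C_g^{y_g}$ for all $g\notin V_0$. Its *output* is the bit on the single wire of $V_L$.

A set $F$ of wires *overwhelms* $g\notin V_0$ if $|F\cap I(g)|>\delta|I(g)|$. Wires of $V_0$ are never overwhelmed. We call $F$ *sparse* if each layer $V_\ell$ has at most $\alpha N_\ell$ wires that belong to $F$ and are not overwhelmed by $F$.

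**Lemma 3.1.** *There is a constant $\Delta$ such that, for all large $L$, some circuit of depth $L$ and degree $\Delta$ has the following properties.*

1. *No sparse set contains the output wire.*
2. *There are distributions $\mathcal Y^0,\mathcal Y^1$ over computations with outputs $0$ and $1$, respectively, whose marginals agree on every set of at most $\alpha N_0$ wires of $V_0$.*

The proof is in Appendix A. We use this circuit from now on.

### 3.2 The Election

Let $\Gamma=3^\Delta$. For an integer $J\ge3$, let $A$ be the power of two in $(J\Gamma B^2,2J\Gamma B^2]$, and put
$$\kappa=\frac1{40A},\qquad \lambda=800\kappa,\qquad \theta_\ell=\frac{\kappa}{N_\ell},\qquad \varepsilon_0=\frac{\alpha\kappa}{100}.$$
We use $N_\ell=B^{L-\ell}$ also for $\ell>L$, so $\theta_{\ell+1}=B\theta_\ell$ throughout. Since $1/\kappa$ grows only linearly in $J$, we can fix $J$ so that
$$2\Delta B^{1-J}\le\kappa. \tag{1}$$
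The constants $J,A,\kappa,\lambda,\varepsilon_0$ do not depend on $L$.

**Candidates.** The main candidates are leaves of disjoint complete binary trees. We identify a node with its set of leaves.

- The tree $T$ has $AN_1$ leaves. For $1\le\ell\le L+1$, its $AN_\ell$ nodes at depth $\log_2(AN_\ell)$ are the *$\ell$-cells*.
- The trees $T_0,\dots,T_{J-1}$ have $2N_0$ leaves each. Layer $\ell<L$ uses $T_{\ell\bmod J}$.
- The tree $T_J$ has two leaves $w_0,w_1$ and is used by layer $L$.

In the tree used by layer $\ell$, label the $2N_\ell$ nodes at depth $\log_2(2N_\ell)$ as $P(g,u)$, for $g\in V_\ell$ and $u\in\{0,1\}$. We call them *pools*. Pools of layer $0$ are singletons, and the output wire has $P(g,u)=\{w_u\}$. There may also be *auxiliary* candidates outside the trees.

A wire carries the bit $u$ when $P(g,1-u)$ has been eliminated and $P(g,u)$ has not. The cells hold back each layer's ballots until the previous layer is decided.

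**Segments.** A partial assignment $\pi$ of bits to $I(g)$ *certifies* $u$ if it is defined on at least $(1-\delta)|I(g)|$ wires and agrees with a word of $C_g^u$. It certifies at most one bit.

To draw an *$\ell$-segment*, choose uniformly an $\ell$-cell, a wire $g\in V_\ell$, and one of the at most $\Gamma$ partial assignments $\pi$ to $I(g)$. The segment is a list of sets that begins with the cell. If $\pi$ certifies some $u$, it continues with the *blockers* $P(h,1-\pi_h)$ for all $h$ in the domain of $\pi$, and ends with the *target* $P(g,u)$.

**Ballots.** A list of sets describes the ballot that ranks the first set, then the unranked members of the second, and so on, with unlisted candidates last. A fixed order is used inside each part. We append $T$ to every list. The profile $D$ has four kinds of ballots.

1. *Maintenance ballots* of a tree choose a uniform leaf and list the nodes from that leaf up to the root. Each $T_r$ has mass $\lambda$ of them, and $T$ has mass $0.2-(J+1)\lambda\ge0.1$.
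2. *Gate ballots* have mass $0.1/J$ for each residue $r$ modulo $J$. They list independent $\ell$-segments for all $\ell\in\{1,\dots,L\}$ with $\ell\equiv r$, in increasing order of $\ell$.
3. *Final ballots* have mass $0.6$. They list a uniform $(L+1)$-cell and then $\{w_0,w_1\}$.
4. *Input ballots* have mass $0.1/N_0$ for each $g\in V_0$, and depend on the application. Above the last member of $T$, an input ballot of $g$ may rank only auxiliary candidates and members of $T\cup P(g,0)\cup P(g,1)$.

### 3.3 Robustness

Fix a profile within distance $\varepsilon\le\varepsilon_0$ of $D$, and fix a run on it. This profile arises by *removing* mass at most $\varepsilon$ from $D$ and *adding* the same mass of arbitrary ballots.

For $\theta<1$, let $S(\theta)$ be the set of remaining candidates at the first moment when all of them have score greater than $\theta$. We call this moment *time $\theta$*. The sets $S(\theta)$ decrease with $\theta$, and $|S(\theta)|<1/\theta$. A set is *alive* at time $\theta$ if it meets $S(\theta)$, and *dead* otherwise.

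**Lemma 3.2.** *Suppose that, at some moment, $P$ has a remaining member, and ballots of mass greater than $\theta$ in the changed profile rank all remaining members of $P$ above all other remaining candidates. Then $P$ is alive at time $\theta$.*

*Proof.* The last member of $P$ can only be eliminated with score greater than $\theta$. Every candidate eliminated before time $\theta$ has score at most $\theta$. ∎

We say that the input ballots *feed* a computation $y$ at margin $\varepsilon$ if, for every such profile and run, all but $\alpha N_0/4$ wires $g\in V_0$ satisfy the following conditions, with masses measured in $D$.

- **(a)** Input ballots of $g$ of mass at least $2\theta_2$ rank no member of $S(160\theta_0)$ above $P(g,y_g)$.
- **(b)** At time $\theta_1$, input ballots of mass at most $\theta_1/2$ are counted for $P(g,1-y_g)$.

**Lemma 3.3.** *If the input ballots feed a computation $y$ with output $\beta$ at margin $\varepsilon\le\varepsilon_0$, then $w_\beta$ is the $\varepsilon$-robust STV winner of $D$.*

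*Proof.* Call $g\in V_\ell$ *correct* if $P(g,1-y_g)$ is dead at time $\theta_{\ell+1}$ and $P(g,y_g)$ is alive at time $\theta_{\ell+2}$. Let $F$ be the set of incorrect wires. We show that $F$ is sparse. Call $g\in V_\ell$ *eligible* if $\ell\ge1$ and $F$ does not overwhelm $g$, or if $\ell=0$ and $g$ satisfies (a) and (b).

*Step 1: cells and old segments.* Each $\ell$-cell is ranked on top by maintenance ballots of mass at least $0.1/(AN_\ell)=4\theta_\ell$. By Lemma 3.2, it is alive at time $\theta_\ell$ unless more than $2\theta_\ell$ of this mass was removed. Hence
$$\text{at most a }20\varepsilon\text{ fraction of the }\ell\text{-cells is dead at time }\theta_\ell. \tag{2}$$
Similarly, $T$ is alive at time $\theta_{L+2}=\kappa B^2<0.1-\varepsilon$. Up to that time, no ballot of $D$ is counted for a candidate that it ranks below all of $T$.

The cell, the blockers and the target of a segment lie in three different trees. A fixed candidate $x$ therefore appears in a random $j$-segment with probability at most $\Delta/N_j$. By (1),
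$$\sum_{1\le j\le\ell-J+1}\Pr[x\text{ appears in a }j\text{-segment}]\le\frac{2\Delta B^{1-J}}{N_\ell}\le\theta_\ell. \tag{3}$$

*Step 2: right pools survive.* Let $g\in V_\ell$ be eligible, with $\ell\ge1$. The restriction of $y$ to the correct inputs of $g$ certifies $y_g$, and all its blockers are dead at time $\theta_\ell$. Gate ballots whose $\ell$-segment chooses $g$ and this assignment have mass at least $0.1/(J\Gamma N_\ell)$.

At time $160\theta_\ell$, fewer than $1/(160\theta_\ell)$ candidates remain. The cell of this segment is then alive with probability at most $1/(160\theta_\ell AN_\ell)=1/4$. By (3), the earlier segments of the ballot contain a remaining candidate with probability at most $1/160$. Thus ballots of mass at least
$$\frac1{20J\Gamma N_\ell}\ge2\theta_{\ell+2}$$
list only eliminated candidates before $P(g,y_g)$. For $\ell=0$, condition (a) gives the bound $2\theta_{\ell+2}$ directly. These sets of ballots are disjoint for different wires of a layer.

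The pool $P(g,y_g)$ is also ranked on top by maintenance ballots of mass $\lambda/(2N_\ell)=400\theta_\ell$. Suppose that it is dead at time $\theta_{\ell+2}$, and apply Lemma 3.2. If it is already dead at time $160\theta_\ell$, at least $240\theta_\ell$ of its maintenance mass was removed. Otherwise, at least $\theta_{\ell+2}$ was removed from the ballots found above. So the right pool is dead at time $\theta_{\ell+2}$ for at most $2\varepsilon/\theta_\ell\le\alpha N_\ell/4$ eligible wires of $V_\ell$.

*Step 3: wrong pools die.* Let $g\in V_\ell$ be eligible, and suppose that some $x\in P(g,1-y_g)$ remains at time $\theta_{\ell+1}$. We go through all ballots that can be counted for $x$ at that time.

- *Ballots that reach $x$ in an $\ell$-segment.* There are none. Such a segment has target $P(g,1-y_g)$, so its assignment $\pi$ agrees with a word that differs from $y$ on more than $2\delta|I(g)|$ inputs. At most $\delta|I(g)|$ inputs are incorrect and at most $\delta|I(g)|$ are unassigned. Hence $\pi_h\ne y_h$ for some correct input $h$. The blocker $P(h,y_h)$ is alive at time $\theta_{\ell+1}$ and precedes $x$.

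- *Input ballots, and ballots that reach $x$ in an earlier segment.* These give $x$ at most $\theta_{\ell+1}/2$. For $\ell=0$, this is (b). For $\ell\ge1$, a $j$-segment with $j<\ell$ can contain $x$ only if $j\le\ell-J+1$, so these segments contribute at most $\theta_\ell$ by (3). Input ballots can reach $x$ only if $\ell\ge J$, and then contribute at most $1/N_0\le\theta_\ell$ by (1).

- *Final ballots, and ballots that reach $x$ in a later segment.* On such a ballot, the first listed $j$-cell with $j\ge\ell+1$ is dead. By (2), these ballots have total mass at most $20\varepsilon$.

- *Maintenance ballots of the tree of layer $\ell$, and added ballots.* These have total mass at most $\lambda+\varepsilon$.

Each such $x$ must receive more than $\theta_{\ell+1}/2$ from the last two groups, which together have mass at most $2\lambda$. The number of these wires is therefore at most
$$4\lambda/\theta_{\ell+1}=3200N_\ell/B\le\alpha N_\ell/4.$$

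*Step 4: the winner.* Each layer has at most $\alpha N_\ell/2$ incorrect eligible wires, and $V_0$ has at most $\alpha N_0/4$ ineligible wires. So $F$ is sparse, and the output wire is correct by Lemma 3.1. At time $\theta_{L+2}$, candidate $w_\beta$ remains and $w_{1-\beta}$ does not. The fraction of $(L+1)$-cells still alive is at most $1/(\theta_{L+2}AN_{L+1})=40/B$. Hence $w_\beta$ has score at least $0.6(1-40/B)-\varepsilon>1/2$, and it wins the run. ∎

In each application, we take the largest $L$ for which the construction has at most $m$ candidates, and pad it with unlisted auxiliary candidates. This loses only a constant factor.

## 4 Borda and Condorcet-Consistent Rules

Here we show how repeated improvements simulate comparisons, and that the simulation is nearly optimal. "Polynomial" means a polynomial in the entries of $Q_\sigma$ whose coefficients do not depend on $\sigma$. For an accuracy $\eta\in(0,1/2]$, write $\Lambda=\log(m/\eta)$.

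### 4.1 Uniform $t$-Improvement Feedback Distribution

Let $W(x,y)$ be the indicator that $y$ is in the window of $x$. For $y\ne x$ we have $W(x,y)=\nu(x)Q(x,y)$. The factor $\nu(x)$ varies across agents, so we first approximate it.

**Lemma 4.1.** *There are polynomials $\hat W(x,y)$ of degree $O(\Lambda^2)$ with $(1-\eta)W\le\hat W\le W$ on every ranking.*

*Proof.* We set $\hat W(x,x)=0$, and $\hat W(x,y)=\hat\nu\,Q(x,y)$ for $y\ne x$, with $\hat\nu$ defined below. This is exact if $x$ is first. Suppose that $x$ is in position $j\ge2$, and write $\nu=\nu(x)$. Then
$$\sum_yQ(x,y)^2=\frac1\nu,\qquad \Phi:=\sum_{b\ne x}Q(b,x)=\sum_{i=j}^{\min(m-1,\,j+t-1)}\frac1{\min(t,i)}.$$
If $j>t$, then $\nu=t$ and $0\le\Phi\le1$. If $j\le t$, then $\nu=j-1$ and $\ln\frac{t+1}j\le\Phi\le1+\ln\frac t{j-1}$. In both cases $te^{-\Phi}/\nu\in[1/e,2]$.

Since $0\le\Phi\le1+\ln m$, a Taylor polynomial $f$ in $\Phi$ of degree $O(\log m)$ approximates $te^{-\Phi}$ within relative error $1/10$. The polynomial $z=f\sum_yQ(x,y)^2$ equals $f/\nu$ and lies in $[1/4,3]$. Put
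$$\hat\nu=\frac f3\sum_{i=0}^{d-1}(1-z/3)^i=\nu\bigl(1-(1-z/3)^d\bigr),$$
and take $d=O(\log(1/\eta))$. ∎

The *walk* from $x$ starts at $x_0=x$ and takes $x_{i+1}$ to be the answer to query $x_i$.

**Lemma 4.2.** *For any $R\ge1$, with probability at least $1-\eta$, the walk advances at least $R$ positions or reaches the top within $O(R/t+\Lambda)$ steps.*

*Proof.* Given the past, each step advances by at least half of the current window with probability at least $1/2$. Such a step either advances at least $t/2$ positions or at least halves the number of candidates above. So $O(R/t+\log m)$ such steps suffice, and the Chernoff bound gives the claim. ∎

**Lemma 4.3.** *The following approximations hold on every ranking.*

1. *The indicator $\mathbf 1[y\succ x]$ is within $2\eta$ of a polynomial of degree $O(m/t+\Lambda^2)$.*
2. *For $x\in S$, the indicator that $x$ is first in $S$ is within $\eta$ of a polynomial of degree $O(m/t+\sqrt{|S|}\,\Lambda^3)$.*

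*Proof.* Take $r=O(m/t+\Lambda)$ from Lemma 4.2 with $R=m$, and take $\hat W$ with accuracy $\eta/(2r)$. For a sequence $p=(x_0,\dots,x_r)$ with $x_0=x$, define
$$\omega_p=Q(x_r,x_r)\prod_{i<r}Q(x_i,x_{i+1}),\qquad c_p(y)=\sum_{i<r}\hat W(x_i,y)\bigl(1-\hat W(x_{i+1},y)\bigr).$$
The weight $\omega_p$ is the probability that the walk follows $p$ and ends at the top. Thus $\sum_p\omega_p\in[1-\eta,1]$.

Suppose that $\omega_p>0$. If $y$ is not above $x$, it lies in no window along $p$, so $c_p(y)=0$. If $y\succ x$, then $y$ leaves the current window exactly once, at the step that reaches or passes $y$. The sum defining $c_p(y)$ would then equal $1$ with $W$ in place of $\hat W$, so $|c_p(y)-1|\le\eta$.

For the first claim, use $\sum_p\omega_pc_p(y)$. For the second, let $\gamma=1/(4|S|)$ and use
$$\sum_p\omega_p\,q_\gamma\Bigl(\frac1{2|S|}\sum_{y\in S\setminus\{x\}}c_p(y)\Bigr).$$
Whenever $\omega_p>0$, the argument of $q_\gamma$ is $0$ if $x$ is first in $S$, and lies in $[\gamma,1]$ otherwise. ∎

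**Theorem 4.4.** *For every $t\in[m-1]$, every weighted tournament rule can be computed at margin $\varepsilon$ with $O(m/t+\log^2(m/\varepsilon))$ rounds of uniform $t$-improvement feedback.*

*Proof.* Let $G$ be the margin matrix of $D$. Lemma 4.3 gives a skew-symmetric estimate $\hat G$ with entrywise error at most $\varepsilon/m^2$. The entries of $(1-\varepsilon)(\hat G-G)/\varepsilon$ then have absolute value at most $1/m^2$.

By McGarvey's construction [12], this is the margin matrix of some profile $X$. Indeed, the equal mixture of $a\succ b\succ\tau$ and $\operatorname{reverse}(\tau)\succ a\succ b$ has margin $1$ on $(a,b)$ and $0$ on all other pairs, and such mixtures can be combined with the uniform profile.

The profile $(1-\varepsilon)D+\varepsilon X$ is within distance $\varepsilon$ of $D$ and has the known margins $(1-\varepsilon)\hat G$. Applying the rule to these margins returns the robust winner. ∎

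### 4.2 Shift-Invariant $t$-Improvement Feedback Distributions

**Theorem 4.5.** *Let $h=\lfloor\frac m{4(t+1)}-\frac12\rfloor\ge1$. Under any shift-invariant distribution, at least $h$ rounds are needed to compute Borda, any Condorcet-consistent rule, or STV at margin $1/50$.*

*Proof.* Form disjoint ordered pieces $X_i,Y_i$ of $t+1$ candidates each, for $0\le i\le2h$, and append the leftover candidates to $Y_{2h}$. Given a bit $\beta$, set $z_0=z_{2h}=0$ and $z_h=\beta$, and draw the other bits $z_i$ uniformly. The ranking first lists, in order of $i$, the piece $X_i$ if $z_i=0$ and $Y_i$ if $z_i=1$. It then lists the unused pieces in order of $i$.

The first piece never moves. By shift-invariance, $Q(x,y)$ is therefore constant when $x$ and $y$ share a piece. Otherwise, it depends only on whether the piece of $y$ immediately precedes that of $x$. This event is either constant or determined by one difference $z_i\oplus z_{i+1}$. Any $h-1$ of these differences are independent uniform bits, whatever $\beta$ is. Thus fewer than $h$ rounds cannot distinguish the two values of $\beta$.

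Let $a$ and $b$ be the first members of $X_h$ and $Y_h$. Give the ranking above weight $0.2$. Give weight $0.4$ to a fixed ranking starting with $a\succ b$, and weight $0.4$ to the same ranking with $a,b$ swapped. Finally, relabel the other $m-2$ candidates uniformly at random. The two resulting profiles are still indistinguishable.

For $\beta=0$, candidate $a$ wins every pairwise contest with at least $0.6$ of the vote. Both $a$ and $b$ have first-place share at least $0.4$. After any change of mass $1/50$, candidate $a$ is therefore still the Condorcet winner, and it beats $b$ in the last round of STV.

In the part of weight $0.2$, candidate $a$ is $(2h+1)(t+1)\ge0.3m$ positions above $b$. So its Borda lead over $b$ is at least $0.06m$. The other candidates have equal, below-average scores. As $m\ge12$, the lead over each of them is at least $0.8(m-2)-(m-1)/2\ge0.06m$. A change of mass $1/50$ alters any lead by less than $0.04m$.

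For $\beta=1$, the same statements hold with $a$ and $b$ exchanged. ∎

## 5 Single Transferable Vote

Our query algorithms run STV on estimated scores. The next lemma justifies this. Similar statements appear in [3, 9].

**Lemma 5.1.** *Suppose that an elimination order always removes a candidate whose score in $D$ is within $\xi$ of the minimum. Then it is a run on a profile within distance $m^2\xi$ of $D$.*

*Proof.* Let the order be $c_1,\dots,c_m$. For each $i$, add mass $i\xi$ of ballots that rank $c_i$ first and, if $i<m$, rank $c_m$ second. In round $i<m$, candidate $c_i$ gains exactly $i\xi$, and every other remaining candidate gains at least $(i+1)\xi$. The added mass is at most $m^2\xi$, so normalizing proves the lemma. ∎

### 5.1 Improvement Feedback

**Theorem 5.2.** *For every $t\in[m-1]$, STV can be computed at margin $\varepsilon$ with*
$$O\bigl(m/t+\varepsilon^{-1/2}m^{1/4}\log^3(m/\varepsilon)\bigr)$$
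*rounds of uniform $t$-improvement feedback.*

*Proof.* We spend part of the margin on keeping a random set of candidates in the race, which prevents ballots from being transferred far down.

Let $\eta=\varepsilon/(400m^2)$ and $R=\lceil8\sqrt m\ln(10m^2/\eta)\rceil$. Put each candidate in a set $H$ independently with probability $1/\sqrt m$. Call a ranking *good* if every interval of $i\ge R$ positions contains at least $i/(2\sqrt m)$ members of $H$. By the Chernoff and union bounds, a fixed ranking is good with probability at least $1-\eta/10$. By Markov's inequality, with probability at least $0.8$, both $|H|\le10\sqrt m$ and the good rankings have $D$-mass at least $1-\eta$. Assume that both hold.

Let $\rho=\varepsilon/(20\sqrt m)$. For each member of $H$, take mass $\rho$ of a known ballot that ranks it first, and give the remaining weight to $D$. The resulting profile $D_H$ is within distance $\varepsilon/2$ of $D$.

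We run STV on $D_H$ with scores estimated within $3\eta$. By Lemma 5.1, this returns the robust winner. While the remaining set $S$ has size at least $2/\rho$, the eliminated candidate has score at most $\rho/2+6\eta<\rho$. So $H\subseteq S$ throughout this phase.

It remains to estimate, for $x\in S$, the $D$-probability that $x$ is first in $S$. If $|S|<2/\rho$, Lemma 4.3 does this within the stated number of rounds. Otherwise $H\subseteq S$. Take $r=O(R/t+\Lambda)$ from Lemma 4.2, and for a walk $p=(x_0,\dots,x_r)$ from $x$, put
$$\varphi_p=\frac1r\sum_{i<r}\ \sum_{y\in S\setminus\{x\}}Q(x_i,y)\in[0,1].$$
If $x$ is first in $S$, then $\varphi_p=0$ for every possible walk. Suppose that $x$ is not first in $S$ and that the ranking is good.

- If $\nu(x)\ge R$, then $t\ge R$ and $r=O(\Lambda)$. At least a $1/(2\sqrt m)$ fraction of the window of $x$ lies in $H$. Hence $\varphi_p\ge1/(2r\sqrt m)$.
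- If $\nu(x)<R$, all windows along the walk have size at most $\min(t,R)$. Some $y\in S$ lies at most $R$ positions above $x$, by goodness or because fewer than $R$ candidates are above $x$. With probability at least $1-\eta$, the walk reaches or passes $y$. In that event $\varphi_p\ge1/(r\min(t,R))$.

Both bounds are at least some $\gamma=\Omega(1/(\sqrt m\Lambda^2))$. Consider the polynomial
$$\sum_pq_\gamma(\varphi_p)\prod_{i<r}Q(x_i,x_{i+1}).$$
It equals $1$ when $x$ is first in $S$. Otherwise, its absolute value is at most $2\eta$ on good rankings and at most $1$ on all rankings. Its expectation therefore has error at most $3\eta$. Its degree is $r+O(m^{1/4}\Lambda^2)$, and $r=O(m/t+\Lambda^2)$. ∎

**Theorem 5.3.** *Computing STV at margin $\varepsilon_0$ with $k$-local feedback requires $k=\Omega(m^{1/4})$. Consequently, every improvement distribution requires $\Omega(m^{1/4})$ rounds, and every shift-invariant one requires $\Omega(m/t+m^{1/4})$.*

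*Proof.* Identify $T$ with $[n]$, where $n=AN_1$. Introduce $8AN_0$ groups of auxiliary candidates, with group $i$ equal to $\{x_{i,1},\dots,x_{i,n}\}$. Then $m=\Theta(n^2)$.

Fix a computation $y$. An input ballot of $g$ chooses a uniform group $i$ and a uniform bit $u$. It draws $Z\subseteq T$ from the distribution $\mu^+$ of Lemma 2.2 if $u=y_g$, and from $\mu^-$ otherwise. Its positions are filled as follows.

- Position $j\le n$ holds $j\in T$ if $j\in Z$, and $x_{i,j}$ otherwise.
- Position $n+1$ holds the member of $P(g,u)$.
- Position $n+1+j$ holds whichever of $j$ and $x_{i,j}$ is still unranked.
- The other candidates follow in a fixed order.

We check that these ballots feed $y$ at margin $\varepsilon=\varepsilon_0$. Up to time $\theta_0$, a group receives mass at most $0.1/(8AN_0)=\theta_0/2$ from $D$. To be alive at that time, it needs added mass greater than $\theta_0/2$. So at most a $10\varepsilon$ fraction of the groups is alive then. Ballots of $g$ with $u=y_g$, $Z=\emptyset$ and a dead group thus have mass at least $1/(60N_0)\ge2\theta_2$. This gives (a).

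An input ballot is counted for $P(g,1-y_g)$ only if its set $Z\sim\mu^-$ is dead. This set is nonempty, and a uniform element of it is uniform in $T$. Since the $1$-cells are singletons, (2) shows that $Z$ is dead at time $\theta_1$ with probability at most $20\varepsilon$. (The proof of (2) uses only the maintenance ballots.) The mass in (b) is therefore at most $\varepsilon/N_0\le\theta_1/2$.

By Lemma 3.3, computations with different outputs give different robust winners. Given $(g,i,u)$, however, the position of each candidate depends on at most one indicator $\mathbf 1[j\in Z]$. By Lemma 2.2, the joint positions of any $c\sqrt n$ candidates have a law that does not depend on $y$. The other ballots do not depend on $y$ at all. The profiles are therefore indistinguishable for $k\le c\sqrt n$. The last claim follows from Theorem 4.5. ∎

### 5.2 Comparison Feedback

**Theorem 5.4.** *STV can be computed at margin $\varepsilon$ with comparisons of size $O(\sqrt m\log(m/\varepsilon))$. At margin $\varepsilon_0$, size $\Omega(\sqrt m)$ is necessary.*

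*Proof.* Let $\eta=\varepsilon/(2m^2)$. The expression $q_{1/m}\bigl(\frac1m\sum_{y\in S}\mathbf 1[y\succ x]\bigr)$ is within $\eta$ of the indicator that $x$ is first in $S$. Each of its monomials depends on the relative order of $O(\sqrt m\log(m/\varepsilon))$ candidates. Lemma 5.1 gives the upper bound.

For the lower bound, draw $u$ and $Z$ as in Theorem 5.3, but use no groups. The input ballot is simply the list $(Z,P(g,u),T)$. Conditions (a) and (b) hold by the same calculation, and now $|T|=\Theta(m)$. Given $(g,u)$, the relative order of a set $U$ depends only on $Z\cap U$. So comparisons of size at most $c\sqrt{|T|}$ reveal nothing about $y$. ∎

The plurality entry of our table has a simpler proof. The upper bound uses the same estimator with $S=M$. For the lower bound, choose a uniform bit $u$ and draw $Z\subseteq M\setminus\{w_0,w_1\}$ from $\mu^+$ if $u=\beta$, and from $\mu^-$ otherwise. Rank $Z$ in random order, followed by $w_u$. Then $w_\beta$ has first-place share at least $1/3$, and every other candidate has at most $1/(m-2)$.

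### 5.3 Sampled Full Ballots

The algorithm now receives $n$ independent rankings from $D$ and nothing else.

**Theorem 5.5.** *For all large $m$ and all $\varepsilon\le\varepsilon_0$, computing STV at margin $\varepsilon$ requires $n=\Omega(m/\varepsilon^2)$. Conversely, running STV on*
$$n=O\Bigl(\frac{m\log(2/\varepsilon)+\log(1/\zeta)}{\varepsilon^2}\Bigr)$$
*samples returns the $\varepsilon$-robust winner with probability at least $1-\zeta$.*

*Proof of the lower bound.* Put $\gamma=16\varepsilon/(\alpha\kappa)\le0.16$ and $\theta=\theta_0$. For each $g\in V_0$, introduce auxiliary candidates $a_{g,0},a_{g,1}$ and $z_{g,1},\dots,z_{g,2B^2}$. Then $m=\Theta(N_0)$. Given a computation $y$, the input ballots of $g$ are the following.

- *Coin ballots* $(a_{g,u},a_{g,1-u},T)$ have mass $(2+\gamma)\theta$ for $u=y_g$, and mass $(2-\gamma)\theta$ for $u\ne y_g$.
- Ballots $(z_{g,i},a_{g,1-u},P(g,u),T)$ have mass $1.5\theta$ for each $i$ and $u$.
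- The remaining mass, $0.1/N_0-(4+6B^2)\theta\ge0$, lists only $T$.

We first show that these ballots feed $y$. Call $g$ *touched* if more than $\gamma\theta/2$ of its input mass was removed, or if its auxiliary candidates hold added mass at least $\gamma\theta$ at time $2.5\theta$ or at time $3.5\theta$. At most $4\varepsilon/(\gamma\theta)=\alpha N_0/4$ wires are touched.

Let $g$ be untouched, and write $a^+=a_{g,y_g}$ and $a^-=a_{g,1-y_g}$. All $z_{g,i}$ remain at time $2.5\theta$ by Lemma 3.2. Until then, $a^+$ and $a^-$ receive only coin ballots and added ballots.

Suppose that $a^-$ remains at time $2.5\theta$. If $a^+$ also remains, then $a^-$ holds added mass greater than $\theta/2$. If $a^+$ was eliminated, its score was at least $(2+\gamma/2)\theta$. At that moment $a^-$ held added mass at least $1.5\gamma\theta$, and it still does. Both cases make $g$ touched, so $a^-$ is eliminated by time $2.5\theta$.

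By Lemma 3.2, the set $\{a^+,a^-\}$ is alive at time $3.5\theta$, so $a^+$ remains then. No $z_{g,i}$ does, since its score would be below $(3+\gamma)\theta$. Ballots of mass $3B^2\theta=3\theta_2$ now list only eliminated candidates before $P(g,y_g)$, which gives (a). Another $3\theta_2$, less the removed mass, is counted for $a^+$ and keeps it alive at time $\theta_1$. Every input ballot that lists $P(g,1-y_g)$ ranks $a^+$ above it, which gives (b).

Now choose $\beta$ uniformly and draw $y\sim\mathcal Y^\beta$. By Lemma 3.3, the robust winner is $w_\beta$. The sample depends on $y$ only through the bits $u$ of its coin ballots. Condition on everything else in the sample, including the number $n_g$ of coin ballots of each wire. Note that $\mathbb E[n_g]=4\theta n$.

Each of these $n_g$ bits equals $y_g$ independently with probability $1/2+\gamma/4$. By Pinsker's inequality, their two possible joint laws have distance $\tau_g\le\gamma\sqrt{n_g}$. They can therefore be generated by a procedure that reads $y_g$ with probability $\tau_g$, and otherwise samples from the common part of the two laws.

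The set $F_0$ of wires that are read is independent of $y$, and by Jensen's inequality,
$$\mathbb E|F_0|\le N_0\gamma\sqrt{4\theta n}.$$
If $n\le\alpha^2/(400\gamma^2\theta)=\Theta(m/\varepsilon^2)$, this is at most $\alpha N_0/10$. So $|F_0|\le\alpha N_0$ with probability at least $0.9$. In that event, the sample is independent of $\beta$ by Lemma 3.1. Every algorithm thus succeeds with probability at most $0.55$. ∎

*Proof of the upper bound.* Fix an elimination order that does not end with the robust winner. The profiles on which it is a run form a compact convex set $\mathcal C$, all of whose members are at distance greater than $\varepsilon$ from $D$. If $\mathcal C$ is nonempty, the minimax theorem gives a function $f$ from rankings to $[0,1]$ with $\mathbb E_{D'}f>\mathbb E_Df+\varepsilon$ for every $D'\in\mathcal C$. By Hoeffding's inequality, the empirical profile lies in $\mathcal C$ with probability at most $e^{-2n\varepsilon^2}$.

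We next count the orders that $n$ ballots can produce when ties are broken by index. Let $v_x$ be the number of votes of $x$ when it is eliminated, with $v_x=n$ for the winner. These numbers never decrease along a run. Two candidates with the same value were tied when the first was eliminated, so they leave in index order. Thus the vector $v$ determines the order.

A candidate eliminated when $i$ candidates remain has at most $n/i$ votes. Hence
$$\prod_x(1+v_x)\le\prod_{i=1}^m\Bigl(1+\frac ni\Bigr)=\binom{n+m}m.$$
The number of nonnegative integer vectors with this property is at most
$$\binom{n+m}m^2\sum_v\prod_x(1+v_x)^{-2}\le\bigl(2e^2(1+n/m)^2\bigr)^m.$$
For $n$ as in the statement, this is at most $e^{n\varepsilon^2}$. A union bound gives failure probability at most $e^{-n\varepsilon^2}\le\zeta$. ∎

## 6 Discussion

Neither kind of feedback dominates the other for clear winners. Comparisons are better for Borda and the standard tournament rules, while improvements with a wide window are better for plurality and STV. STV is also much harder to poll than the other rules in our table: it needs linearly many ballots where they need at most logarithmically many.

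Our results are asymptotic, and the constant $\varepsilon_0$ is extremely small. It would be interesting to find the largest margin at which the lower bounds hold. Our query algorithms use exact population statistics, and we do not claim that polynomially many agents suffice for them. The algorithms for improvement feedback also assume the uniform distribution and fresh randomness in each answer. The trade-off between queries per agent and number of agents remains open, as do the logarithmic gaps.

## Appendix A: Proof of Lemma 3.1

Fix a power $s$ of $B$ with $s\ge128/\delta^3$. Let $\ell^*$ be the layer with $N_{\ell^*}=s$, and take $L$ large enough that $\ell^*\ge1$.

**The code.** Choose nested linear spaces $C'\subset C''\subseteq\mathbb F_2^{Bs}$ of dimensions $Bs/2$ and $Bs/2+s$, such that all nonzero words of $C''$ and of $(C')^\perp$ have weight greater than $2\delta Bs$. A random pair works with positive probability. There are at most $2^{0.3Bs}$ nonzero words of weight at most $Bs/20$, and each lies in one of the two spaces with probability at most $2\cdot2^{s-Bs/2}$.

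Identify the cosets of $C'$ in $C''$ with messages in $\{0,1\}^s$, and encode a message as a uniform word of its coset. Encodings of different messages differ in more than $2\delta Bs$ places. By the condition on $(C')^\perp$, any set of at most $\delta Bs$ coordinates of an encoding is uniformly distributed.

**The circuit.** For $\ell>\ell^*$, every wire of $V_\ell$ has all of $V_{\ell-1}$ as inputs, and $C_g^u$ contains only the constant word $u$.

For $1\le\ell\le\ell^*$, split $V_\ell$ into $n_\ell=N_\ell/s$ *blocks* of $s$ wires. Split $V_{\ell-1}$ into $n_\ell$ *groups* of $Bs$ wires, one for each block. All wires of a block have its group as their inputs. For the $i$-th wire $g$ of a block, $C_g^u$ consists of the encodings of messages whose $i$-th bit is $u$. The circuit has degree $\Delta=Bs$.

For $2\le\ell\le\ell^*$, we choose the groups to have the following property.

> $(*)$ If $U$ is a union of at most a $\delta/4$ fraction of the blocks of $V_{\ell-1}$, then less than a $\delta/8$ fraction of the groups have more than a $\delta/2$ fraction of their wires in $U$.

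Consider a uniformly random partition into groups. Fix $U$ and a set of at least $\delta n_\ell/8$ groups. By Hoeffding's inequality for sampling without replacement [10], more than a $\delta/2$ fraction of their union lies in $U$ with probability at most
$$\exp(-\delta^3n_\ell Bs/64)\le e^{-2Bn_\ell}.$$
There are at most $2^{(B+1)n_\ell}$ choices of $U$ and the set of groups, so some partition satisfies $(*)$.

**Property 1.** Let $F$ be sparse. The wires of a block are either all overwhelmed or all not. We show by induction that, for $1\le\ell\le\ell^*$, at most a $\delta/4$ fraction of the blocks of $V_\ell$ is overwhelmed.

We have $F\cap V_{\ell-1}\subseteq U\cup E$, where $U$ is the union of the overwhelmed blocks of $V_{\ell-1}$ and $|E|\le\alpha N_{\ell-1}$. For $\ell=1$, the set $U$ is empty. The group of an overwhelmed block of $V_\ell$ has more than a $\delta/2$ fraction of its wires in $U$, or more than that fraction in $E$. By $(*)$ and counting, the fraction of such groups is at most $\delta/8+2\alpha/\delta=\delta/4$.

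In particular, the single block of $V_{\ell^*}$ is not overwhelmed. Hence at most an $\alpha\le\delta$ fraction of that layer lies in $F$, and no wire of the next layer is overwhelmed. Repeating this argument gives $|F\cap V_L|\le\alpha<1$.

**Property 2.** To draw from $\mathcal Y^\beta$, give the value $\beta$ to all wires in layers $\ell\ge\ell^*$. Then, for $\ell=\ell^*,\dots,1$, independently encode the bits of each block of $V_\ell$ on its group. The result is a computation with output $\beta$.

Let $F_0\subseteq V_0$ have size at most $\alpha N_0$, and let $F_\ell$ be the set of wires of $V_\ell$ overwhelmed by $F_{\ell-1}$. The union of these sets is sparse, so the proof of Property 1 gives $F_{\ell^*}=\emptyset$.

For $1\le\ell\le\ell^*$, condition on the bits of $V_\ell$. The groups are encoded independently. If a block lies outside $F_\ell$, then $F_{\ell-1}$ contains at most $\delta Bs$ wires of its group, and their bits are uniform. The conditional law of $y|_{F_{\ell-1}}$ therefore depends only on $y|_{F_\ell}$, in a way that does not involve $\beta$. Starting from $F_{\ell^*}=\emptyset$ and descending through the layers, we conclude that the law of $y|_{F_0}$ does not depend on $\beta$. ∎
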